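# Singular moonshine for all quasihomogeneous smoothings of Fuchsian singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebeling observed that the corrected monodromy polynomial of a Fuchsian complete intersection, multiplied by its Saito dual, is the characteristic polynomial of an automorphism of the Leech lattice. We remove the complete intersection hypothesis and prove a necessary and sufficient criterion for every quasihomogeneous smoothing of weight at least two. The correction is given by the stringy Euler number of the total space, and the only obstruction is that this number may fail to be an integer.

## 1. Introduction

Write $[m]=1-t^m$. A *shape* of level $h$ is a product $\pi=\prod_{m|h}[m]^{\chi_m}$ with $\chi_m\in\mathbb Z$, also written $\prod m^{\chi_m}$. Its degree is $\sum m\chi_m$, and the cyclotomic polynomial $\Phi_d$ occurs in it with multiplicity $\sum_{d|m}\chi_m$. Its *Saito dual* is $\pi^*=\prod[h/m]^{-\chi_m}$. A *Leech shape* is the characteristic polynomial of an automorphism of the Leech lattice. Kondo [Ko] lists all Leech shapes.

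### Known results

Saito [Sa2] observed that $\pi\pi^*$ is a Leech shape when $\pi$ is the monodromy polynomial of one of Arnold's 14 exceptional singularities. Ebeling extended this first to the singularities of the Ebeling–Wall duality [E1], and then to all Fuchsian isolated complete intersection singularities (ICIS) [E2, Theorem 5]. In [E2] the monodromy polynomial is corrected by factors that depend on the form of the equations, and the result is read off from the classification.

To my knowledge this is still the most general result of its kind. Later work explains the duality between Poincaré series and monodromy for complete intersections [EG], and interprets Poincaré series by Coxeter elements [EP], but does not extend the statement about the Leech lattice.

### The new result

Let $X=\operatorname{Spec}A$ be any Fuchsian singularity. Thus $A_n$ is the space of automorphic forms of weight $2n$ for a cocompact Fuchsian group, of signature $(g;\alpha_1,\dots,\alpha_r)$.

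A *smoothing of weight $h$* consists of a finitely generated graded algebra $B=\bigoplus_{n\ge0}B_n$ with $B_0=\mathbb C$, and a non-zero-divisor $f\in B_h$ with $B/(f)\cong A$ as graded algebras. We require only that the fibre $f^{-1}(1)$ of $\mathcal X=\operatorname{Spec}B$ has at most Du Val singularities.

Let $F$ be the minimal resolution of this fibre. The group $\mu_h\subset\mathbb C^*$ acts on $F$, and its generator $\sigma=e^{2\pi i/h}$ is the monodromy. Let $F_m$ be the set of points whose orbit has $m$ elements. With $e$ denoting the Euler number, put
$$a_m=e(F_m/\mu_h),\qquad Z=\prod_{m|h}[m]^{a_m}.$$
This is the zeta function of the monodromy. If $f^{-1}(1)$ is smooth, then $Z/[1]$ is the usual monodromy polynomial.

We will see that $\mathcal X$ is Gorenstein and canonical. Its *stringy Euler number* [Ba] is
$$e_{\rm st}(\mathcal X)=\sum_I e(E_I^\circ)\prod_{i\in I}\frac1{A_i}\in\mathbb Q ,$$
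where the $E_I^\circ$ are the strata of a log resolution and the $A_i$ are the log discrepancies. It equals the Euler number of a crepant resolution if one exists.

**Theorem.** *Let $X$ be any Fuchsian singularity, with any smoothing of weight $h\ge2$. Let $k\in\mathbb Z$ and $\pi=Z/[1]^k$.*

1. *The following are equivalent:*
   - *(a) $\pi\pi^*$ is a Leech shape;*
   - *(b) $\deg\pi\pi^*=24$;*
   - *(c) $k=e_{\rm st}(\mathcal X)$.*
2. *The number $e_{\rm st}(\mathcal X)$ is an integer if $\mathcal X$ has a crepant resolution, and also whenever $h\in\{2,3,4,5,7,9,13\}$. If $h\notin\{2,\dots,7,9,10,13\}$, it is an integer only if $\mathcal X$ has a crepant resolution.*
3. *The Leech shapes that arise are exactly the following 25:*

$$\frac{2^{24}}{1^{24}},\ \ \frac{3^{12}}{1^{12}},\ \ \frac{4^8}{1^8},\ \ \frac{5^6}{1^6},\ \ \frac{7^4}{1^4},\ \ \frac{9^3}{1^3},\ \ \frac{13^2}{1^2},\ \ \frac{2^66^6}{1^63^6},\ \ \frac{2\cdot6^5}{1^53},\ \ \frac{3^46^4}{1^42^4},$$

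$$\frac{2^28^4}{1^44^2},\ \ \frac{2^410^4}{1^45^4},\ \ \frac{2\cdot10^3}{1^35},\ \ \frac{2^23\cdot12^3}{1^34\cdot6^2},\ \ \frac{4^212^2}{1^23^2},\ \ \frac{2^314^3}{1^37^3},\ \ \frac{3^215^2}{1^25^2},\ \ \frac{2\cdot16^2}{1^28},\ \ \frac{2^33^218^3}{1^36^29^3},$$

$$\frac{2\cdot3\cdot18^2}{1^26\cdot9},\ \ \frac{2^25^220^2}{1^24^210^2},\ \ \frac{2^222^2}{1^211^2},\ \ \frac{2\cdot3^24\cdot24^2}{1^26\cdot8^212},\ \ \frac{2^23\cdot5\cdot30^2}{1^26\cdot10\cdot15^2},\ \ \frac{2^23^27^242^2}{1^26^214^221^2}.$$

Section 7 recovers Ebeling's theorem, with all of its correction factors, as a special case. It also gives examples of embedding dimension up to 12.

The implication (b)⇒(a) is not formal. There are infinitely many self-dual shapes of degree 24, and even the polynomial ones need not be Leech shapes, as $25/1$ shows.

The only fact about the Leech lattice that we use is that the 25 displayed shapes occur in Kondo's list. They are the rows marked (d) in [E2, Table 6]. Since (a)⇒(b) is clear, the main tasks are to prove (b)⇔(c), and to show that (b) forces $\pi\pi^*$ into the displayed list. For the second task we study the $\mathbb C^*$-action on a terminal model of $\mathcal X$.

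Throughout, $P=\pi\pi^*$, and $n_d$ is the multiplicity of $\Phi_d$ in $P$. Note that $P^*=P$ and $n_1=0$.

## 2. The degree formula

### The total space

The ring $A$ is a normal Gorenstein domain with $a$-invariant $1$. Hence $B$ is a normal Gorenstein domain with $a$-invariant $1-h$, and its canonical module is generated by a 3-form $\Omega$ of weight $h-1$. As $f$ has weight $h$, the $\mathbb C^*$-action is effective.

The threefold $\mathcal X$ is smooth along $X\setminus0$, and $\mathcal X\setminus X$ is the free quotient $(\mathbb C^*\times f^{-1}(1))/\mu_h$. A normal Cohen–Macaulay graded ring with negative $a$-invariant and rational singularities off the vertex has rational singularities (Flenner, Watanabe [Wa]). So $\mathcal X$ is canonical.

Run the minimal model program over $\mathcal X$, starting from an equivariant resolution. Every step is equivariant because $\mathbb C^*$ is connected. We obtain a projective crepant morphism $M\to\mathcal X$ with $M$ terminal and $\mathbb Q$-factorial.

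Gorenstein terminal threefold singularities are isolated compound Du Val (cDV) points [KM, §5.3]. In particular the singular points of $M$ are fixed by $\mathbb C^*$. So the preimage $U\subset M$ of $\mathcal X\setminus0$ is smooth, and $F=\{f=1\}\subset U$.

### The K3 surface

We use Pinkham's compactification [Pi]. The ring $B[w]/(f-w^h)$, with $\deg w=1$, is Gorenstein with $a$-invariant $0$. Its Proj is the union of $f^{-1}(1)$ and the curve $C=\operatorname{Proj}A$. Along $C$ it has singular points of types $A_{\alpha_i-1}$.

The minimal resolution $Y$ is therefore a K3 surface, whose 2-form restricts on $F$ to $\omega=\Omega/df$. The complement $Y\setminus F$ consists of $C$ and $r$ chains of rational curves, each attached to $C$ at one end. Hence
$$\deg Z=e(F)=24-\Big(2-2g+\sum(\alpha_i-1)\Big).\tag{1}$$

The monodromy $\sigma$ extends to $Y$, fixes $C$ pointwise, and preserves each curve of the chains. It multiplies $\omega$ by a primitive $h$-th root of unity. Consequently, for $m>1$ the number $a_m$ may be computed on $Y$ instead of $F$. If $\ell_d$ is the multiplicity of $\Phi_d$ for $\sigma$ on $H^2(Y)$, then
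$$\ell_d=\sum_{d|m}a_m\ge0\quad(d>1),\qquad \ell_h\ge1,\qquad \ell_1\ge1.\tag{2}$$

### The stringy Euler number

Let $V$ be a variety on which $\mathbb C^*$ acts with finite stabilizers, and let $V_{(n)}$ be the locus where the stabilizer has order $n$. Following [EG], put
$$\operatorname{Or}(V)=\prod_n[n]^{e(V_{(n)}/\mathbb C^*)}.$$

**Lemma 1.** *We have $(h-1)\,e_{\rm st}(\mathcal X)=\deg\operatorname{Or}(U)$. The same formula holds for any Gorenstein canonical threefold cone with an effective action and a generating 3-form of weight $h-1$, where $U$ is the crepant resolution of the punctured cone.*

*Proof.* Let $T=(U\times\mathbb C)/\mathbb C^*$, where $\mathbb C$ has weight $-1$, and let $S\subset T$ be the zero section. The map $(u,s)\mapsto s\cdot u$ induces a proper birational morphism $T\to\mathcal X$, and $\Omega$ vanishes to order $h-2$ along $S$. By [Ba],
$$e_{\rm st}(\mathcal X)=e_{\rm st}(T,-(h-2)S).$$
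This number is the integral of the local contributions with respect to the Euler characteristic. The part $T\setminus S=U$ contributes $e(U)=0$.

At a point of $S$ with stabilizer $\mu_n$, the pair $(T,S)$ is the toric germ $(\mathbb C^2\times\mathbb C,\mathbb C^2\times0)/\mu_n$. The group acts faithfully on both factors, so it contains no reflections. Compute with a toric resolution. The local contribution is the normalized volume of the simplex on which the log discrepancy is at most 1. The cone has multiplicity $n$, and its rays have log discrepancies $1,1,h-1$. So this volume is $n/(h-1)$. ∎

Since $\operatorname{Or}(\{f\ne0\})=\prod[h/m]^{a_m}=1/Z^*$, we have
$$\pi^*=\frac{[h]^k\,\psi}{\operatorname{Or}(U)},\qquad \psi:=\operatorname{Or}(X\setminus0)=[1]^{2-2g-r}\prod[\alpha_i].\tag{3}$$
Combining (1), (3) and Lemma 1 gives
$$\deg P=24+(h-1)\big(k-e_{\rm st}(\mathcal X)\big).\tag{4}$$
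This proves (b)⇔(c).

## 3. Prime weights and the weights 4, 6, 9

If $h$ is a prime or the square of a prime, a self-dual shape is a power of $[h]/[1]$. By (4), $e_{\rm st}(\mathcal X)$ is then an integer exactly when $h-1$ divides 24. For $h$ prime and for $h=4,9$, condition (b) therefore gives the first seven shapes of the list.

**Lemma 2.** *If $h=6$ and $\deg P=24$, then $P$ is in the list.*

*Proof.* We have $P=([6]/[1])^a([3]/[2])^b$, where $5a+b=24$ and $b=a_3-a_2=\ell_3-\ell_2$. The listed shapes correspond to $b=-6,-1,4$. So we must exclude $b\ge9$ and $b\le-11$. Note that
$$\ell_1+\ell_2+2\ell_3+2\ell_6=22,\qquad a_3=\ell_3-\ell_6=\tfrac13\,e(Y^{\sigma^3}\setminus Y^\sigma).$$

We use two results, due to Nikulin and to Artebani–Sarti and Taki; see [AST, Theorems 3.1 and 4.1].

- The fixed locus of a non-symplectic involution of a K3 surface consists of at most ten disjoint smooth curves. If one has genus at least 2, the others are rational.
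- If a non-symplectic automorphism of order 3 has $\Phi_3$-multiplicity $m$ on $H^2$, then its fixed curves have genus at most $m/2$. For $\sigma^2$ we have $m=\ell_3+\ell_6$.

Suppose $b\ge9$. Then $\ell_3=9$ and $\ell_6=1$, so $a_3=8$. But a $\sigma$-invariant curve in $Y^{\sigma^3}$ contributes at most 0 to $a_3$, and an orbit of three curves contributes at most 2. Thus $a_3\le6$, a contradiction.

Suppose $b\le-11$. Let $\sigma^*\omega=\zeta\omega$. Let $N$ and $N'$ count the isolated fixed points with eigenvalues $(\zeta^2,\zeta^5)$ and $(\zeta^3,\zeta^4)$. Put $\kappa=\sum(1-g(D))$, summed over the fixed curves $D$ of $\sigma$. The holomorphic Lefschetz formula reads
$$1+\zeta^{-1}=\frac N{(1-\zeta^2)(1-\zeta^5)}+\frac{N'}{(1-\zeta^3)(1-\zeta^4)}+\frac{\kappa(1+\zeta)}{(1-\zeta)^2},$$
that is, $2N+N'=6+6\kappa$. The topological Lefschetz formula now gives
$$3+5\kappa\le N+N'+2\kappa=24-2\ell_2-3\ell_3-\ell_6\le2-5\ell_3-\ell_6 .$$
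Hence $\kappa\le-1-\ell_3$, and $\sigma$ fixes a curve $D$ of genus at least $\ell_3+2$. The other curves of $Y^{\sigma^3}$ are then rational. So $a_3\ge0$, that is, $\ell_6\le\ell_3$. This gives $g(D)\le(\ell_3+\ell_6)/2\le\ell_3$, a contradiction. ∎

## 4. The fixed points of the terminal model

The finite volume of $Y$ restricts the vanishing of $f$ on $M$.

**Lemma 3.** *Put $s_0=1-1/h$. The measure $|f|^{-2s}|\Omega\wedge\bar\Omega|$ is locally finite everywhere on $M$ if $0\le s<s_0$. For $s=s_0$ it is locally finite at every non-fixed point.*

*Consequently, if local coordinates centred at a non-fixed point are assigned orders $0,\lambda,\lambda'$, with $\lambda>0$ and $\lambda'\ge0$, then*
$$\operatorname{ord}f<\frac{h}{h-1}(\lambda+\lambda').\tag{5}$$
*In particular, at such a point $f$ is not divisible by the square of a coordinate.*

*Proof.* Pull back along the covering $\mathbb C^*\times F\to\{f\ne0\}$, $(\tau,y)\mapsto\tau\cdot y$. Up to a constant, the measure becomes $|\tau|^{2(h-1-sh)}$ times the product of Haar measure and $|\omega\wedge\bar\omega|$. The last factor has finite mass. For $s<s_0$, every set $\{|f|\le R\}$ therefore has finite mass.

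By Sumihiro's theorem [Su], a non-fixed point has an invariant affine neighbourhood. On it there is a homogeneous function $\varphi$ of non-zero weight with value 1 at the point. The set $\{1/2<|\varphi|<2\}$ meets the orbits in sets of uniformly bounded Haar measure. So it has finite mass for $s=s_0$.

Finally, consider a small coordinate box with radii proportional to $1,\varepsilon^\lambda,\varepsilon^{\lambda'}$. Its mass is at least a positive constant times $\varepsilon^{2(\lambda+\lambda'-s_0\operatorname{ord}f)}$. The mass must tend to zero with $\varepsilon$, which gives (5). ∎

Every $x\in M$ has a limit $\lim_{\tau\to0}\tau\cdot x$, because $M\to\mathcal X$ is proper. For a set $W$ of fixed points, let $W^+$ be the set of points whose limit lies in $W$.

**Proposition 4.** *Let $h\ge7$. There is a fixed point $o\in M$, called the source, with the following properties.*

1. *$M$ is smooth outside $o$. The set $M_o=\{o\}^+$ is open. It is isomorphic to $\mathbb C^3$ or to an isolated cDV hypersurface in $\mathbb C^4$, with positive weights.*
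2. *Every other connected component $W$ of the fixed locus is of one of two kinds:*
   - *a point, with $W^+=\mathbb C$, or with $W^+=\mathbb C^2$ of weights $u\ge v>0$ satisfying $u+v\ge h$;*
   - *a smooth projective curve, with $W^+$ a line bundle of weight $h$ on which $f$ is fibrewise linear and not identically zero.*

*Proof.* At a smooth fixed point the three weights add up to $h-1$. A fixed surface would have normal weight $h-1$, which would have to divide the weight $h$ of $f$. So there is no fixed surface.

*Step 1: fixed curves.* At a general point of a fixed curve, take normal coordinates $x,y$ of non-zero weights $u,v$, with $u+v=h-1$. By Lemma 3, $f$ is divisible by neither $x^2$ nor $y^2$.

Suppose $u,v>0$. Then $f$ has a monomial $x^iy^j$ with $i\le1$ and $iu+jv=u+v+1$. This forces $v\mid u+1$. By symmetry $u\mid v+1$. So, up to order, $(u,v)$ is $(1,1)$, $(1,2)$ or $(2,3)$. This gives $h\le6$, which is excluded.

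Hence we may assume $u>0>v$. Every monomial of $f$ now contains $x$, so $f$ has a monomial $xy^j$. Then $(j-1)v=1$, which gives $j=0$, $v=-1$ and $u=h$.

*Step 2: local form of a singular point.* Let $p$ be a singular point of $M$. Its germ is $\{G=0\}\subset\mathbb C^4$, with coordinates of weights $q_i$ and $G$ homogeneous of weight $\delta$. Here
$$\textstyle\sum q_i-\delta=h-1.\tag{6}$$
By the equivariant splitting lemma, $G=Q+G'$. Here $Q$ is a non-degenerate quadratic form in $\rho\ge1$ variables, whose weights add up to $\rho\delta/2$. The function $G'$ has order at least 3 and an isolated critical point in the remaining variables.

For each of its variables $x_i$, the function $G'$ contains a monomial $x_i^nx_j$ with $n\ge2$. Apply this to the variables of largest and smallest weight. It follows that the weights of the variables of $G'$ all vanish if $\delta=0$, and lie strictly between $0$ and $\delta/2$ otherwise (compare [Sa1]).

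Now (6) excludes $\delta=0$, and it excludes $\delta<0$ when $\rho\ge2$. If $\delta<0$ and $\rho=1$, all four weights are negative. This is impossible because $f$ has positive weight. So $\delta>0$.

The set $\{p\}^+$ is closed in an invariant affine neighbourhood of $p$. It is cut out by the homogeneous functions of weight at most 0 that vanish at $p$. Its coordinate ring is positively graded, and hence is determined by its completion. So $\{p\}^+$ is algebraically isomorphic to the intersection of $\{G=0\}$ with the coordinate subspace of positive weights.

*Step 3: all weights at $p$ are positive.* First, $p$ is not a node. Otherwise we could write $G=xy+zw$ with $q_y,q_w>0$. The plane $x=z=0$ would lie in $\{p\}^+$. It would thus be an algebraic divisor that is not $\mathbb Q$-Cartier, contradicting $\mathbb Q$-factoriality.

Suppose that some weight is not positive. By Step 2 we can write $G=xy+G_1(z,w)$ with $q_x\le0$ and $q_z+q_w=h-1$. As $p$ is not a node, $q_z$ and $q_w$ lie in $(0,\delta/2]$ and are not both $\delta/2$. Hence $\delta\ge h$.

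If $q_x=0$, the $x$-axis is a fixed curve with two positive normal weights, contrary to Step 1.

If $q_x<0$, consider a non-zero point of the $x$-axis. Use $x,z,w$ as local coordinates there, with orders $0,q_z,q_w$. Then $y=-G_1/x$ has order $\delta\ge h$. A monomial of weight $h$ not containing $y$ also has order at least $h$, because $q_x<0$. So $\operatorname{ord}f\ge h$, contrary to (5).

*Step 4: conclusion.* A fixed point with only positive weights has an open attracting set, so there is at most one such point. All other fixed components lie in the smooth locus and have a negative weight. By [BB], their attracting sets are affine bundles of dimension at most 2. These cannot cover $M$, so the source exists. The description of the other components follows from Step 1 and from the sum of the weights. ∎

For $1<d\mid h$ and a fixed component $W$, put
$$c_d(W)=e\big((W^+\cap\{f\neq0\})^{\mu_d}/\mathbb C^*\big).$$

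**Lemma 5.** *Let $h\ge7$ and $k=e_{\rm st}(\mathcal X)\in\mathbb Z$. Then $e_{\rm st}(M_o)$ is an integer, and*
$$n_d\ge\ell_d+e_{\rm st}(M_o)-c_d(o)\qquad(1<d\mid h).\tag{7}$$
*If $o$ is smooth, then $c_d(o)\le1$, and $c_d(o)=0$ when $d$ divides no weight at $o$.*

*Proof.* Crepant invariance and additivity give
$$k=e_{\rm st}(M_o)+\sum_{W\ne o}e(W).$$
The multiplicity of $\Phi_d$ is $\ell_d$ in $\pi$, and it is $k-\sum_Wc_d(W)$ in $\pi^*$. So it suffices to prove $c_d(W)\le e(W)$ for every fixed component in the smooth locus.

If $W$ is a curve, the quotient defining $c_d(W)$ is $W$ with finitely many points removed.

If $W$ is a point, $(W^+)^{\mu_d}$ is a linear space. Its dimension is at most 2, because $d\nmid h-1$. The quotient is therefore empty, a point, or a proper open subset of $\mathbb P^1$. It is empty if $d$ divides no weight. ∎

In Sections 5 and 6 we assume that **$h\ge8$ is composite, $h\ne9$, and $k=e_{\rm st}(\mathcal X)\in\mathbb Z$.** These are the cases not covered by Section 3.

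## 5. A smooth source

Let $M_o=\mathbb C^3$, with positive weights satisfying $q_1+q_2+q_3=h-1$. Lemma 5 gives the first of two rules.

**Rule A.** *For $1<d\mid h$ we have $n_d\ge\ell_d$, with strict inequality if $d$ divides no $q_i$. In particular, $P$ is a polynomial and $n_h\ge\ell_h+1\ge2$.*

**Rule B.** *If $d\mid h$, $1<d<h$ and $a_{h/d}<0$, then $d$ divides two of the $q_i$.*

*Proof.* Suppose that $d$ divides at most one $q_i$. Then $(F\cap M_o)^{\mu_d}$ is finite. By Proposition 4, a curve in $F$ with generic stabilizer $\mu_d$ is then birational to a component of $\{f=1\}$ in some $W^+=\mathbb C^2$, with weights $u\ge v$ and $u+v\ge h$. On this plane $f$ has degree at most one in the first variable, or else $u=v=h/2$ and $f$ is a quadratic form. In both cases the curve is rational. The curves of $Y\setminus F$ other than $C$ are rational too.

A non-trivial finite cyclic group of automorphisms of $\mathbb P^1$ acts freely outside two points. So the locus in $Y$ with stabilizer exactly $\mu_d$ consists of isolated points and of smooth rational curves with at most two points removed. Its Euler number $(h/d)\,a_{h/d}$ is non-negative. ∎

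Since $n_h\ge2$ and $\deg P=24$, we have $\deg\Phi_h\le12$. If $\deg\Phi_h=12$, then $h\in\{21,26,28,36,42\}$ and $P=\Phi_h^2$. Self-duality forces the Möbius function of $h$ to equal $-1$. So $h=42$, which gives the last shape of the list.

For the remaining $h$, write the relations $\chi_m=-\chi_{h/m}$ in terms of $n_d=\sum_{d|m}\chi_m$. The table lists all solutions of $\deg P=24$ with $n_h\ge2$ and every $n_d\ge0$. The unknowns are ordered as in the third column.

| $h$ | self-duality | $\deg P$ | solutions |
|---|---|---|---|
| 8 | $n_2=n_8$ | $5n_8+2n_4$ | $(4,2)$, $(2,7)^\dagger$ |
| 10 | $n_2=2n_{10}-n_5$ | $6n_{10}+3n_5$ | $(4,0)$, $(3,2)$, $(2,4)^\dagger$ |
| 12 | $n_2=n_4$, $n_3=n_{12}+n_6-n_4$ | $6n_{12}+4n_6+n_4$ | $(3,1,2)$, $(2,2,4)$, $(4,0,0)^\dagger$, $(2,3,0)^\dagger$ |
| 14 | $n_2=2n_{14}-n_7$ | $8n_{14}+5n_7$ | $(3,0)$ |
| 15 | $n_3=2n_{15}-n_5$ | $12n_{15}+2n_5$ | $(2,0)$ |
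| 16 | $n_2=n_{16}$, $n_4=n_8$ | $9n_{16}+6n_8$ | $(2,1)$ |
| 18 | $n_3=n_9$, $n_2=n_{18}+n_6-n_9$ | $7n_{18}+7n_9+3n_6$ | $(3,0,1)$, $(2,1,1)$ |
| 20 | $n_2=n_4=n_{20}+n_{10}-n_5$ | $11n_{20}+7n_{10}+n_5$ | $(2,0,2)$ |
| 22 | $n_2=2n_{22}-n_{11}$ | $12n_{22}+9n_{11}$ | $(2,0)$ |
| 24 | $n_2=n_8$, $n_3=n_{24}+n_6-n_8$, $n_4=2n_{12}+n_8-n_{24}-n_6$ | $8n_{24}+8n_{12}+5n_8+2n_6$ | $(2,1,0,0)$ |
| 30 | $n_2=n_{10}+n_6-n_{15}$, $n_3=n_{15}+n_6-n_{10}$, $n_5=n_{15}+n_{10}-n_6$ | $8n_{30}+13n_{15}+7n_{10}+n_6$ | $(2,0,1,1)$, $(3,0,0,0)^\dagger$ |

The fourteen unmarked solutions are the remaining shapes of the list, in the displayed order. We exclude the marked ones, using (2) and the two rules.

- **$h=8$.** Rule A gives $\ell_8=1$ and $\ell_2\le2$. The exponent of $[4]$ in $P$ is $5=a_4-a_2=2\ell_4-1-\ell_2$. Hence $a_2=\ell_2-\ell_4=\ell_2/2-3<0$. By Rule B, two weights are divisible by 4. But the weights add up to 7.
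- **$h=10$.** Here $n_2=0$, so $\ell_2=0$ and $a_2=-\ell_{10}<0$. Two weights are divisible by 5. But the weights add up to 9.
- **$h=12$.** Both marked solutions have $n_4=0$. So some weight is divisible by 4, and $a_4=-\ell_{12}<0$. Hence two weights are divisible by 3. The weights then include a multiple of 12, or have the form $4i,3j,3j'$. Neither is compatible with the sum 11.
- **$h=30$.** Here $n_{15}=n_{10}=n_6=0$, so each of $15,10,6$ divides a weight. The sum of the weights is then at least 30, but it equals 29.

So $P$ is in the list whenever the source is smooth.

## 6. A singular source

Now let $M_o=\{G=0\}\subset\mathbb C^4$ be singular, with positive weights $q_1,\dots,q_4$ and degree $\delta$. We show that the integrality of $e_{\rm st}(M_o)$ leaves a single weight system.

We first compute this number by a standard orbifold count, familiar from Vafa's formula. We have $\deg\operatorname{Or}(\mathbb C^4\setminus0)=\sum q_i$ and
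$$\deg\operatorname{Or}(\{G\ne0\})=\frac1\delta\sum_{\gamma,\gamma'\in\mu_\delta}e\big(\{G=1\}^{\gamma,\gamma'}\big).$$
The restriction of $G$ to a non-zero fixed subspace has an isolated critical point. By [MO], each summand therefore equals $1-\prod(1-\delta/q_i)$, where the product runs over the coordinates fixed by $\gamma$ and $\gamma'$. Expanding, and using Lemma 1 and (6), we obtain
$$e_{\rm st}(M_o)=1+\frac{\nu}{h-1},\qquad \nu=\frac1\delta\sum_{J\subset\{1,2,3,4\}}(-1)^{|J|}\gcd\big(\delta,(q_j)_{j\in J}\big)^2\prod_{j\in J}\frac{\delta}{q_j}.\tag{8}$$

**Proposition 6.** *We have $h=10$, the weights are $(15,4,10,10)$, the degree is $30$, and $e_{\rm st}(M_o)=3$.*

*Proof.* We distinguish two cases by the rank of the quadratic part of $G$.

**Case 1: rank at least 2.** Then $G=xy+G_1(z,w)$. The polynomial $G_1$ is irreducible, since a proper factor together with $x$ would define a divisor that is not $\mathbb Q$-Cartier. So we may take $G_1=z^p+w^q$, with $2\le p<q$ coprime. For some integer $j\ge1$,
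$$q_z=qj,\quad q_w=pj,\quad \delta=pqj\ge h,\quad h-1=(p+q)j.$$
Formula (8) gives $\nu=(p-1)(q-1)j$. So integrality means that $p+q$ divides $p^2-1$.

Apply (5) at a non-zero point of the $x$-axis, giving $z,w$ the orders $q_z,q_w$. It shows that $f$ has a monomial of order less than $h$. This monomial contains $x$ and does not contain $y$. Hence $q_x\le h$, and by symmetry $q_y\le h$.

Thus $\delta\le2h$, which gives $(p-2)(q-2)\le6$. Together with $p+q\mid p^2-1$, this forces $(p,q)=(3,5)$. So $h=8j+1$, and $j\ge2$ because $h\ne9$.

Now $q_x\ge\delta-h=7j-1$. So $h-q_x\le j+2$, which is smaller than each of $q_x,q_z,q_w$. The monomial above must therefore be $x$, and $q_x=h$. Likewise $q_y=h$. This gives $15j=16j+2$, a contradiction.

**Case 2: rank 1.** Then $G=x^2+G_0(y_1,y_2,y_3)$. The weights of the $y_i$ are less than $q_x=\delta/2$. The cubic part $G_3$ of $G_0$ is non-zero, because the singularity is cDV.

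*The function $f$ has a linear term.* Suppose it does not. Substitute
$$(x,y_1,y_2,y_3)=(\tau^3\xi,\ \tau^2,\ \tau^2\eta_2,\ \tau^2\eta_3).$$
Then $G=\tau^6\big(\xi^2+G_3(1,\eta_2,\eta_3)+O(\tau^2)\big)$. Near a zero of the bracket with $\tau=0$ and $\xi\ne0$, solve for $\xi$. We get a generically finite map to $M_o$, with coordinates $\tau,\eta_2,\eta_3$.

The form $\Omega$, a constant multiple of $dy_1dy_2dy_3/x$, pulls back to $\tau^2$ times a nowhere vanishing form. The pull-back of $f$ is divisible by $\tau^4$. Lemma 3 gives $4s<3$ for every $s<1-1/h$. So $h\le4$, a contradiction.

Thus $h$ is one of the four weights.

*Case 2a: $h=\delta/2$.* By (6), the weights of $G_0$ add up to $\delta-1$. So $\{G_0=0\}$ is a Fuchsian hypersurface singularity, of even degree $\delta\ge16$, with all weights less than $\delta/2$. By the classification of Dolgachev, Sherbak and Wagreich [E2, Tables 1 and 2], its weight system is $(4,5,6;16)$, $(4,6,7;18)$ or $(6,8,9;24)$. The second has $h=9$ and is excluded.

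*Case 2b: $h<\delta/2$.* Then $f$ does not involve $x$, and we may take $f$ as one of the variables of $G_0$. Call the other two $y,z$, with weights $a,b$. By (6), $\delta=2(a+b+1)$.

We claim that $a$ divides $\delta$ or $\delta-b$. Suppose not. Then $G_0$ has no monomial $y^i$ or $y^iz$. Since its critical point is isolated, it has a monomial $y^if$. At a non-zero point of the $y$-axis, $y,x,z$ are therefore local coordinates on $M_o$, and
$$f=\text{unit}\cdot\big(x^2+G_0(y,z,0)\big).$$
Give $x,z$ the orders $3,2$. By (5), $\operatorname{ord}f<6$, so $G_0$ has a monomial $y^jz^2$. Then $a$ divides $\delta-2b=2a+2$. So $a$ divides 2, and hence $\delta$, a contradiction.

Thus $a$ divides $2b+2$ or $b+2$, and the same holds with $a$ and $b$ exchanged. Assume $a\le b$. Since $a+b\ge h\ge8$, we get $b\in\{a+1,a+2,2a+2\}$, and then
$$(a,b)\in\{(4,5),(3,5),(4,6),(6,8),(2,6),(3,8),(4,10),(6,14)\}.$$
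Finally, $h$ divides $\delta$, $\delta-a$ or $\delta-b$, again because the critical point of $G_0$ is isolated.

The table lists every possibility left by Cases 2a and 2b, with the value of (8). A non-integral value of $\nu$ means that no such singularity exists.

| case | $h$ | weights; $\delta$ | $\nu$ |
|---|---|---|---|
| 2a | 8 | 8, 4, 5, 6; 16 | 11 |
| 2a | 12 | 12, 6, 8, 9; 24 | 10 |
| 2b | 8 | 9, 2, 6, 8; 18 | 4 |
| 2b | 8 | 10, 4, 5, 8; 20 | 18 |
| 2b | 8 | 11, 4, 6, 8; 22 | 9 |
| 2b | 8 | 12, 3, 8, 8; 24 | 20 |
| 2b | 8 | 15, 6, 8, 8; 30 | 41/4 |
| 2b | **10** | **15, 4, 10, 10; 30** | **18** |
| 2b | 10 | 15, 6, 8, 10; 30 | 6 |
| 2b | 12 | 15, 6, 8, 12; 30 | 33/2 |
| 2b | 12 | 21, 6, 14, 12; 42 | 18 |
| 2b | 14 | 21, 6, 14, 14; 42 | 24 |
| 2b | 18 | 21, 6, 14, 18; 42 | 16 |

Only in the bold row is $\nu/(h-1)$ an integer. ∎

In the surviving case, $M_o^{\mu_{10}}$ consists of three lines, so $c_{10}(o)\le3$. The loci $M_o^{\mu_2}$ and $M_o^{\mu_5}$ are normal surface cones, so $c_2(o),c_5(o)\le1$. By (7), all $n_d\ge0$, and $n_2\ge2$.

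The equations $n_2=2n_{10}-n_5$ and $6n_{10}+3n_5=24$ then leave only $(n_{10},n_5)=(4,0)$ or $(3,2)$. Both shapes are in the list. This proves part 1 of the Theorem.

Part 2 follows from Section 3 and Proposition 6. Indeed, for composite $h\ge8$ with $h\ne9,10$, integrality forces the source to be smooth, and then $M$ is a crepant resolution.

For part 3 it remains to see that all 25 shapes occur. We show this next.

## 7. Ebeling's theorem, and examples beyond it

### Complete intersections

Ebeling's corrected monodromy is the Saito dual of a function $\tilde\phi_A$. Substitute the Poincaré series into his definitions [E2, Theorems 1, 2, 3]. Let $h$ be the degree of the last equation, and let $p,q$ be his exponents. The three definitions of $\tilde\phi_A$ become
$$\frac{[h]\,\psi}{[q_1][q_2][q_3]},\qquad\frac{[h]^2\,\psi}{[q_1][q_2][q_3][q_4]},\qquad\frac{[h]^p\,\psi}{[q_2][q_3][h/q]^p}.$$

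For toric $\mathcal X$, only the one-dimensional torus orbits contribute to $\operatorname{Or}(U)$. So these three expressions are exactly our $\pi^*$ from (3), for the following total spaces:

- $\mathbb C^3$, with $k=1$;
- the conifold $\{z_1z_4+z_2z_3=0\}$, with $k=2$;
- $\{z_2z_3=y^p\}\times\mathbb C$, with last weight $h/q$ and $k=p$.

In each case $k$ is the Euler number of a crepant resolution.

For an ICIS $\{g_1=g_2=0\}\subset\mathbb C^4$ in his tables, the threefold $\{g_1=0\}$ has the required form, except in four cases. In these four, $p=2\ne q$ and both equations have degree $h$. Another member of the pencil then defines the required threefold:

- for $I_{1,0}$ and $IT_{2,2,2,2}$, the member not involving $x$, which is a quadratic form of rank three;
- for $\alpha1^{(1)}$, the member $g_1+g_2=(x+y)(w+x^2-xy+y^2)+z^2$;
- for the signature $(2;3)$, the member $g_2-g_1=(y-x)\big(w-(x+y)(x^2+y^2)\big)+z^2$.

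For three quadrics in $\mathbb C^5$, take the cone over a quartic del Pezzo surface. Then $k=8$, and (3) gives his $\tilde\phi_A=[2]^8/[1]^{16}$. His three remaining hyperelliptic entries are assigned the shapes of their non-hyperelliptic counterparts.

Thus [E2, Theorem 5] is a special case of part 1. By [E2, Table 6], these singularities realize all 25 shapes. This completes the proof of the Theorem. ∎

### Further examples

The general fibre is smooth in each of the following examples.

**1. Embedding dimension 12.** Let $\mathcal X=\mathbb C^3/\mu_7$, of type $\frac17(1,2,4)$, with the standard grading, and let $f=xy^3+yz^3+zx^3$. Then $X$ is the triangle singularity $(0;7,7,7)$, of embedding dimension 12. Here $h=4$, $k=7$ and $Z=[4]$, so $P=4^8/1^8$.

**2. Embedding dimension 9.** Let $\mathcal X=\mathbb C^3/\mu_3$, with the scalar action. Give $x,y,z$ the weights $\frac23,\frac53,\frac83$, and let $f=x^9+xz^2+y^2z$. Then $X$ has signature $(0;2,2,5,8)$ and embedding dimension 9. Here $h=6$, $k=3$ and $Z=[6]^2/[3]$, so $P=2\cdot6^5/(1^5\,3)$.

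Neither of these two singularities is a complete intersection.

**3. A Leech shape without a crepant resolution.** Smooth $E_{13}$ by $x^2+y^5z+z^3+f^3=0$, with $h=10$. This is the exceptional case of Proposition 6. It has $k=3$ and $P=2\cdot10^3/(1^3\,5)$. The total space is terminal and its link is a rational homology sphere, so it has no crepant resolution.

**4. The obstruction occurs.** Smooth $E_{13}$ instead by $x^2+y^5z+z^3+fy=0$, with $h=26$. The total space is a threefold $A_2$ singularity, with $e_{\rm st}=7/5$. No integer $k$ makes $\pi\pi^*$ a Leech shape.
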